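\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Schr\"odinger--Newton--Hooke system in higher dimensions:\\ uniqueness of excited states and the global shape of the frequency curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all spherically symmetric stationary states of the Schr\"odinger--Newton--Hooke system in dimensions $d\geq16$. For each central value $b>0$ and each $n\geq 0$ there is exactly one state with $n$ zeros. It is radially nondegenerate, its radial Morse index is $n+1$, and its frequency decreases strictly along the whole branch. Different branches have disjoint frequency ranges, so the frequency alone determines the state. The dimension $16$ is optimal for this last conclusion: for $7\leq d\leq15$ we prove that the ground state frequency crosses the frequency of the singular solution infinitely many times. In the critical dimension $d=6$ the ground state frequency is again strictly decreasing. This establishes, for every $d\geq6$, the dichotomy that Ficek found from numerics and formal asymptotics.
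\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the Schr\"odinger--Newton--Hooke (SNH) system
\begin{equation*}
i\partial_t\psi=-\Delta\psi+|x|^2\psi+v\psi,\qquad \Delta v=|\psi|^2,\qquad x\in\mathbb{R}^d,
\end{equation*}
a nonrelativistic limit of a self-gravitating scalar field in anti-de Sitter spacetime \cite{BEF}. It is energy-critical for $d=6$ and supercritical for $d\geq7$. For a spherically symmetric standing wave $\psi=\e^{-i\omega t}f(r)$, the functions $f$ and $h=\omega-v$ satisfy
\begin{equation}\label{SNH}
\Delta f+(h-r^2)f=0,\qquad \Delta h+f^2=0,\qquad \Delta=\partial_r^2+\frac{d-1}{r}\partial_r .
\end{equation}
By a \emph{bound state} we mean a solution that is regular at the origin, with $f(0)=b>0$ and $f(r)\to0$ as $r\to\infty$. Its frequency is $\omega=h(\infty)$. It is a ground state if $f>0$ and an excited state otherwise. The linearisation at fixed frequency is
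\begin{equation*}
L_+\phi=-\Delta\phi+(r^2-h)\phi-2f(-\Delta)^{-1}(f\phi).
\end{equation*}

Ficek \cite{Fic21} (see also \cite{Fic22}) proved that for $d\geq6$, $b>0$ and $n\geq0$ there is a bound state with $n$ zeros and $f(0)=b$, and that it is unique if $n=0$. This defines the ground state frequency $\omega_0(b)$. For $d\geq7$ he also showed that there is exactly one singular ground state, i.e.\ a solution $(f_\infty,h_\infty)$ on $(0,\infty)$ with $f_\infty>0$, $f_\infty\to0$ at infinity, and $r^2f_\infty,\,r^2h_\infty\to2(d-4)$ as $r\to0$. We write $\omega_\infty=h_\infty(\infty)$. Uniqueness of excited states was left open. Numerics and a formal matching argument for large $b$ indicated that $\omega_0(b)$ oscillates around $\omega_\infty$ for $7\leq d\leq15$ and is monotone for $d\geq16$. Numerically it is also monotone for $d=6$. The thesis \cite{Thesis} reports the same change at $d=16$ for excited states. We are not aware of proofs of these statements.

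More is known for the Gross--Pitaevskii equation with a harmonic trap. There the analogous dichotomy for ground states with large $b$ was obtained in \cite{BFPS}, and the Morse indices of large and of singular ground states were studied in \cite{PS,PWW}. The prototype of such results is due to Joseph and Lundgren \cite{JL}; see \cite{GW,Miy} for later work in a ball. Uniqueness of trapped excited states was recently proved for subcritical local nonlinearities at zero frequency \cite{CW}. These works do not cover a nonlocal interaction. Our first result describes all bound states of the SNH system for $d\geq 16$, with no restriction on the amplitude or the number of zeros.

\begin{theorem}\label{T1}
Let $d\geq16$ and $n\geq0$.
\begin{itemize}
\item[(i)] For every $b>0$ there is exactly one bound state with $n$ zeros and $f(0)=b$. This state and its frequency $\omega_n(b)$ depend analytically on $b$.
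\item[(ii)] On radial functions, $L_+$ has exactly $n+1$ negative eigenvalues and trivial kernel.
\item[(iii)] We have $\omega_n'(b)<0$ for all $b>0$, $\omega_n(0^+)=d+4n$, and $\omega_n(\infty)>d+4n-4$.
\end{itemize}
Hence there is exactly one bound state of frequency $\omega$ if $\omega\in\bigcup_n(\omega_n(\infty),d+4n)$, and none otherwise.
\end{theorem}

The second result determines the dimensions $d\geq6$ in which $\omega_0$ is monotone.

\begin{theorem}\label{T2}
If $d=6$ or $d\geq16$, then $\omega_0'(b)<0$ for all $b>0$. If $d\geq7$, then $\omega_0(b)\to\omega_\infty$ as $b\to\infty$. If $7\leq d\leq15$, then $\omega_0(b)-\omega_\infty$ changes sign infinitely many times; in particular, infinitely many ground states have frequency $\omega_\infty$.
\end{theorem}

We do not settle whether Theorem \ref{T1}(i) holds for excited states when $6\leq d\leq15$.

Section \ref{sec:bounds} gives pointwise bounds that are uniform in $b$ and $n$. Section \ref{sec:unique} uses them to prove Theorem \ref{T1}(i). The remaining statements are proved in Section \ref{sec:omega}, and Section \ref{sec:summary} lists what is still open. All numerical inequalities below can be checked by hand.

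\section{Bounds on stationary solutions}\label{sec:bounds}
Fix a bound state with $n$ zeros. Let $r_1$ be its first zero, with $r_1=\infty$ if $n=0$. The functions $h$ and $W=h-r^2$ are strictly decreasing. In the region $W\leq0$ the function $f$ has no zeros and $|f|$ decreases, since otherwise it could not tend to zero. By the maximum principle, $f$ and $f'$ are $\mathcal{O}(\e^{-r^2/4})$. Hence $\omega$ is finite and $U=h-\omega=(-\Delta)^{-1}f^2>0$. By Sturm's theory $\omega$ is the $(n+1)$-st radial eigenvalue of $-\Delta+r^2-U$, so
\begin{equation*}
\omega<E:=d+4n .
\end{equation*}
For ground states in $d\geq 6$ we will use the Pohozaev identity and the lower bound from \cite[Sec.~IV A]{Fic21}:
\begin{equation}\label{Poh}
\int_0^\infty\left[4\omega-8r^2-(d-6)U\right]f^2r^{d-1}dr=0,\qquad \omega\geq\frac{d(d-6)}{d-2}.
\end{equation}

A dot denotes the derivative in $t=\ln r$. We put
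\begin{gather*}
K=2(d-4),\qquad \nu=\frac{d-2}{2},\qquad A=\frac{d-6}{2},\qquad s=\frac{Er^2}{K},\\
F=r^2f,\qquad H=r^2h,\qquad a=r^2W,\qquad u=-\frac{rf'}{f},\qquad q=-r^3h'=r^{4-d}\int_0^rF^2\rho^{d-5}d\rho .
\end{gather*}
Then $\nu^2=K+A^2$, $K=4(A+1)$ and $\dot a\leq2a$. With $\D=\partial_t^2+2A\partial_t$, system \eqref{SNH} reads
\begin{equation}\label{EF}
\D F=(K-a)F,\qquad \D H=KH-F^2 .
\end{equation}
For $d\geq16$ we have
\begin{equation}\label{d16}
A^2-1\geq K,\qquad \frac{2K}{\nu^2}\leq\frac{48}{49},\qquad \frac{K}{d-8}\leq3 .
\end{equation}
In particular $\D+K=(\partial_t+\mu_+)(\partial_t+\mu_-)$ with $\mu_\pm=A\pm\sqrt{A^2-K}>0$. Two integrations then give a \emph{comparison principle}: if $y$ and $\dot y$ are bounded as $t\to-\infty$ and $(\D+K)y\geq0$ on $(-\infty,t_*]$, then $y\geq0$ there.

\subsection{The first nodal interval}\label{sec:first}
Let $d\geq7$. We show that there is a radius $R$, with $R=r_1$ if $n\geq1$ and $d-6\leq R^2=(h-f)(R)$ if $n=0$, such that
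\begin{equation}\label{Wf}
W\geq f\quad\text{and}\quad h-f\ \text{is increasing on }[0,R].
\end{equation}
We also show that
\begin{equation}\label{slope}
u\geq \frac{Er^2}{d}\quad\text{on }(0,r_1).
\end{equation}

\textit{Step 1.} We have $\Delta(h-f)=f(W-f)$ and $\Delta(W-f)=f(W-f)-2d$. So $W-f$ has no nonpositive local minimum in the ball $r<r_1$. If $n\geq1$, then $(W-f)(r_1)=W(r_1)>0$, and \eqref{Wf} follows.

If $n=0$, let $R$ be the smallest radius at which $W\leq f$. Then $W\leq f$ on $[R,\infty)$, so $r^{d-1}(h-f)'$ is nonincreasing there. At $R$ we have $h-f\leq R^2$ and $(h-f)'\leq2R$. Integration up to infinity gives $\omega\leq R^2+2R^2/(d-2)$. By \eqref{Poh}, $R^2\geq d-6>0$. Hence $W(R)=f(R)$ and \eqref{Wf} holds.

\textit{Step 2.} Let $e_n=\e^{-r^2/2}L_n^{(\nu)}(r^2)$, where $L_n^{(\nu)}$ is the Laguerre polynomial. This function has $n$ zeros and $-\Delta e_n=(E-r^2)e_n$. Define the Pr\"ufer angle of $f$ by $\cot\vartheta_f=r^{d-1}f'/f$, $\vartheta_f(0)=\pi/2$, and define $\vartheta_e$ in the same way for $e_n$.

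By Sturm's comparison, $\vartheta_f\geq\vartheta_e$ on the initial interval where $h\geq E$. Suppose that $\vartheta_f<\vartheta_e$ at a later point. Since $h<E$ from there on, this inequality persists. Both functions have $n$ zeros, so for large $r$ we get $fe_n>0$ and $r^{d-1}(e_nf'-fe_n')>0$. This Wronskian has derivative $r^{d-1}(E-h)fe_n>0$ and tends to zero, which is a contradiction. Thus $\vartheta_f\geq\vartheta_e$ everywhere.

The zeros $\varrho_i$ of $L_n^{(\nu)}$ satisfy $\sum\varrho_i^{-1}=n/(\nu+1)=2n/d$. On $(0,r_1)$ we therefore have $r^2<\varrho_i$ and
\begin{equation*}
u\geq-\frac{re_n'}{e_n}=r^2+\sum_i\frac{2r^2}{\varrho_i-r^2}\geq\Big(1+\frac{4n}{d}\Big)r^2 ,
\end{equation*}
which is \eqref{slope}.

\subsection{Decay}
For the rest of this section $d\geq16$. We prove in three steps that for all $r>0$
\begin{equation}\label{decay}
|f|\leq b,\qquad |F|\leq K,\qquad |F|\leq\frac{8d}{\e\,s}.
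\end{equation}
Since $8d/K\leq16/3$ and $(16/3\e)^2<3.85$, on every interval $(0,r]$ where \eqref{decay} holds we also have
\begin{equation}\label{q}
F^2\leq\frac{3.85K^2}{s^2},\qquad q\leq2K,\qquad q\leq\frac{3.85K^2}{(d-8)s^2}\leq\frac{11.55K}{s^2}.
\end{equation}

\textit{Step 1.} Let $r<r_1$ and $\xi=Er^2/2d$. If $\xi\leq1$ then $r\leq R$, and \eqref{EF} and \eqref{Wf} give
\begin{equation*}
(\D+K)(K-F)=(K-F)^2+(a-F)F\geq0 .
\end{equation*}
Hence $F\leq K$ for $\xi\leq 1$. By \eqref{slope}, $f$ is decreasing and $\dot F/F\leq2-2\xi$. So $F\leq K\xi\e^{1-\xi}\leq K$ for $\xi\geq1$. In both ranges $\xi F\leq4K/\e$. This proves \eqref{decay} on $(0,r_1)$, and we may now assume $n\geq1$.

\textit{Step 2.} On $(0,r_1)$ we have $\dot u=(u-\nu)^2+a-\nu^2$, so $u$ cannot reach $\nu$ while $a<\nu^2$. Hence there is a first radius $r_0<r_1$ with $a(r_0)=\nu^2$, and $u(r_0)\leq\nu$. Both $W$ and $f$ are positive and decreasing on $[0,r_0]$, so the formula $-r^{d-1}f'=\int_0^rWf\rho^{d-1}d\rho$ gives $u(r_0)\geq\nu^2/d>3$. Let $[r_0,r_+]$ be the maximal interval starting at $r_0$ on which $a\geq\nu^2$.

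Put $Y=r^4f$, $j=d-10\geq6$ and $\kappa=a-\nu^2+j^2/4$. Then $\ddot Y+j\dot Y+\kappa Y=0$. The quantity $P=(\dot Y+jY)^2+\kappa Y^2$ satisfies
\begin{equation*}
\dot P=(\dot a-2j\kappa)Y^2\leq-2\Big[\frac{j^3}{4}-\nu^2+(j-1)(a-\nu^2)\Big]Y^2\leq0\quad\text{on }[r_0,r_+],
\end{equation*}
because $j^3\geq(j+8)^2=4\nu^2$. As $\dot Y=(4-u)Y$ and $3<u(r_0)\leq\nu$, on this interval
\begin{equation*}
P\leq P(r_0)\leq\Big[(j+1)^2+\frac{j^2}{4}\Big]Y(r_0)^2\leq\Big(\frac{\e j}{2}\Big)^2Y(r_0)^2 .
\end{equation*}
Let $r_i\leq r_+$ be a zero of $f$ and $\tau=\ln(r/r_i)$. The function $\e^{j\tau/2}|Y|$ is concave in $\tau$ until we reach the next zero or $r_+$. In that range
\begin{equation*}
|Y|\leq\sqrt{P(r_i)}\;\tau\e^{-j\tau/2}\leq \frac{2}{\e j}\sqrt{P(r_i)}\leq Y(r_0).
\end{equation*}
Thus $|Y|\leq Y(r_0)$ for $r_1\leq r\leq r_+$. Together with Step 1, this gives \eqref{decay} and \eqref{q} on $(0,r_+]$.

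\textit{Step 3.} We have $r^3(W-\nu^2/r^2)'=2\nu^2-q-2r^4$, and this is nonpositive at $r_+$. Since $q_+=q(r_+)\leq2K$, it follows that $r_+^2\geq A$. Then $s(r_+)\geq(d+4)A/K>4$, and \eqref{q} gives $q_+<K$. For $\tau=\ln(r/r_+)\geq0$,
\begin{equation*}
q+2r^4\geq q_+\e^{-(d-4)\tau}+2r_+^4\e^{4\tau}.
\end{equation*}
The right side is convex in $\tau$. At $\tau=0$ its value is at least $2\nu^2$, and its slope is at least $8\nu^2-dq_+>8\nu^2-dK>0$. Hence $a<\nu^2$ for all $r>r_+$.

The function $r^\nu f$ satisfies $\partial_t^2(r^\nu f)=(\nu^2-a)r^\nu f$ and tends to zero. It therefore has no zeros in $[r_+,\infty)$, and its modulus decreases there. Since $\nu>4$, $|Y|$ decreases there as well. So $|Y|\leq Y(r_0)$ on all of $[r_1,\infty)$, and \eqref{decay} is proved.

We record three consequences. First, integration of $U'=-q/r^3$ gives
\begin{equation}\label{U}
r^2U\leq K\min\Big\{1,\frac{1.925}{s^2}\Big\},\qquad\text{and so}\qquad h\leq E\Big(1+\frac{1.925}{s^3}\Big).
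\end{equation}

Second, if $n\geq1$, then
\begin{equation}\label{s1}
s_1:=s(r_1)>\frac{15}{4}.
\end{equation}
Indeed, $U-K/r^2$ is nondecreasing because $q\leq 2K$, and at $s=4$ it is at most $E(1.925/64-1/4)<-E/5$. Therefore $a-\nu^2\leq\frac45Er^2-A^2$ for $s\leq4$. If $s_1\leq4$, Sturm's comparison of $r^\nu f$ with the Bessel function $J_A(\sqrt{4E/5}\,r)$ yields $\frac45Ks_1\geq\lambda_1^2$, where $\lambda_1<\lambda_2<\dots$ are the positive zeros of $J_A$. Rayleigh's formula $\sum_i\lambda_i^{-6}=[32(A+1)^3(A+2)(A+3)]^{-1}$ \cite[Sec.~15.51]{Wat} gives $\lambda_1^6>\frac12K^3(A+2)(A+3)\geq28K^3$. So $\lambda_1^2>3K$, and \eqref{s1} follows.

Third, the region $s\leq3$ lies inside $r<R$, and there
\begin{equation}\label{gap}
H-F\leq3\beta Ks,\qquad\text{where}\quad \beta=0.334\ \text{ if }n=0,\qquad \beta=0.346\ \text{ if }n\geq1 .
\end{equation}
For $n\geq1$ this follows from \eqref{Wf}, \eqref{U} and \eqref{s1}, which give $h-f\leq h(r_1)<1.038E$. For $n=0$ we have $r^2<6<R^2$ in this region, so $h-f\leq R^2\leq h(R)$. Either $R^2\leq d$, or $s(R)>d^2/K\geq32/3$ and then $h(R)<1.002d$ by \eqref{U}.

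\subsection{The effective potential}
The following bound will control the spectrum of $L_+$:
\begin{equation}\label{T}
T:=H+\frac{2F^2}{\nu^2}<K\Big(2+\frac{s^3}{(1+s)^2}\Big)\qquad\text{for all }r>0 .
\end{equation}

\textit{Step 1.} Let $s\geq3$. From $\omega<E$, \eqref{d16}, \eqref{q} and \eqref{U} we get $T/K<s+6/s^2$. On the other hand
\begin{equation*}
2+\frac{s^3}{(1+s)^2}=s+\frac{3s+2}{(1+s)^2},\qquad \frac{s^2(3s+2)}{(1+s)^2}\geq\frac{99}{16}>6 .
\end{equation*}
So \eqref{T} holds for $s\geq3$.

\textit{Step 2.} From now on $s\leq3$. Put
\begin{equation*}
z=1-\frac FK\in[0,1],\qquad g=\frac{H-F}{K}\leq3\beta s,\qquad y=\frac{H+2F}{3K}-1=\frac g3-z,\qquad \gamma=\frac{K}{E^2}\leq\frac3{32}.
\end{equation*}
Equations \eqref{EF}, with $a=H-r^4$ and $r^4=K\gamma s^2$, give
\begin{align*}
\frac1K(\D+K)y&=z\Big(\frac{2g}{3}-z\Big)+\frac23\gamma s^2(1-z)\\
&\leq\frac23\gamma s^2+\Big(\beta s-\frac{\gamma s^2}{3}\Big)^2\leq\beta^2s^2+\frac23\gamma s^2\Big(1-\frac s4\Big).
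\end{align*}
In the first inequality we used $g\leq3\beta s$ and maximised over $z$. In the second we used $\beta-\gamma s/6\geq1/4$.

The operator $K^{-1}(\D+K)$ maps $ks^2$ to $s^2$ and $k's^3$ to $s^3$, where
\begin{equation*}
k=\frac{d-4}{3d-8}\leq\frac13,\qquad k'=\frac{d-4}{4d-4}\geq\frac23k .
\end{equation*}
The comparison principle now yields
\begin{equation*}
y\leq\bar y:=s^2\Big[c_1+c_2\Big(1-\frac s6\Big)\Big]
\end{equation*}
for any constants $c_1\geq\beta^2/3$ and $c_2\geq\frac23k\gamma$. For $n=0$ the number $\frac23k\gamma=\frac{4(d-4)^2}{3d^2(3d-8)}$ decreases for $d\geq16$ and equals $0.01875$ at $d=16$. For $n\geq1$ we have $\gamma\leq K/(d+4)^2\leq0.06$. So we may take
\begin{equation*}
(c_1,c_2)=(0.0372,\,0.0188)\ \text{ if }n=0,\qquad (c_1,c_2)=(0.04,\,0.0134)\ \text{ if }n\geq1 .
\end{equation*}

\textit{Step 3.} Since $H/K=1-z+g$ and $g=3(y+z)$,
\begin{equation*}
\frac TK\leq1-z+3\min\{\beta s,\bar y+z\}+\frac{48}{49}(1-z)^2 .
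\end{equation*}
Let $\bar z=\beta s-\bar y>0$. The right side increases for $0\leq z\leq\bar z$ and decreases for $\bar z\leq z\leq1$. Evaluating it at $\bar z$, we obtain
\begin{equation*}
\frac TK\leq2+s^2\ell(s)-\frac{(1-\bar z)^2}{49},\qquad \ell(s)=\frac{3\bar y}{s^2}+\Big(\frac{\bar z}{s}\Big)^2 .
\end{equation*}
The function $\bar y/s^2$ is affine, and $\bar z/s$ is positive and convex on $[0,3]$. Hence $\ell$ is convex. Both sets of constants give $\ell(0)<0.28<9/32$ and $\ell(3)<0.183<6/32$. Therefore
\begin{equation*}
\ell(s)<\frac{9-s}{32}=\frac{s}{(1+s)^2}+\frac{(1-s)(3-s)^2}{32(1+s)^2}.
\end{equation*}
This proves \eqref{T} for $1\leq s\leq3$. For $s\leq1$ we have $s^2(1-s)/(1+s)^2\leq s(1-s)/4\leq1/16$ and $1-\bar z\geq1-\beta s\geq0.32(3-s)$. So
\begin{equation*}
\frac{s^2(1-s)(3-s)^2}{32(1+s)^2}\leq\frac{(3-s)^2}{512}\leq\frac{(1-\bar z)^2}{49},
\end{equation*}
and \eqref{T} holds there too.

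\section{Uniqueness of excited states}\label{sec:unique}
The linearisation of \eqref{SNH} is
\begin{equation}\label{lin}
\Delta\phi+W\phi+f\eta=0,\qquad \Delta\eta+2f\phi=0 .
\end{equation}
The Wronskian $w=r^{d-1}(f'\phi-f\phi')$ satisfies $w'=r^{d-1}f^2\eta$. Where $f\neq0$, put $N=r^{d-1}\eta'$ and $X=-\phi/f$. Then \eqref{lin} takes the cyclic form
\begin{equation}\label{cyc}
\eta'=p_1N,\qquad N'=p_2X,\qquad X'=p_3w,\qquad w'=p_4\eta,
\end{equation}
with positive coefficients $p_1=r^{1-d}$ and $p_2/2=1/p_3=p_4=r^{d-1}f^2$. Every nontrivial solution of a system \eqref{cyc} with positive coefficients has two evident properties.
\begin{itemize}
\item[(F)] If $\eta,N,X,w\geq0$ at some point, these four functions are positive and increasing to the right of it.
\item[(B)] If $-\eta,N,-X,w\geq0$ at some point, these four functions are positive to the left of it and grow as $r$ decreases.
\end{itemize}
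Property (F) underlies the known uniqueness proofs for ground states \cite{CSV,Fic21}. For excited states it is lost at the first zero of $f$, and we replace it by an energy estimate.

\subsection{Variation of the shooting parameter}\label{sec:var}
Let $(\phi,\eta)$ be the regular solution of \eqref{lin} with $\phi(0)=0$ and $\eta(0)=1$. We claim that, if $n=0$ or $d\geq16$,
\begin{equation}\label{pos}
\eta>0\ \text{ on }[0,\infty),\qquad\text{and hence}\qquad \lim_{r\to\infty}w(r)\in(0,\infty].
\end{equation}
The four functions in \eqref{cyc} are positive for small $r>0$, so by (F) they are positive on $(0,r_1)$. This settles the case $n=0$. Let now $n\geq1$ and $d\geq16$. Let $r_W>r_1$ be the zero of $W$, put $m=d-2$, and define
\begin{equation*}
Z=\eta+\frac{\dot\eta}{m},\qquad \zeta=\phi+\frac{\dot\phi}{m},\qquad S=\Big(\zeta^2+\frac{a\phi^2}{m^2}\Big)^{1/2}\quad(r\leq r_W).
\end{equation*}
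The values $\eta(r)$ and $\phi(r)$ are the averages of $Z$ and $\zeta$ over $[0,r]$ with the weight $\rho^{d-3}$. It therefore suffices to show that $Z>0$. From \eqref{lin} and $\dot a\leq2a$ we get
\begin{equation}\label{ZS}
\dot Z=-\frac{2F\phi}{m},\qquad \partial_t(S^2)\leq-\frac{2F\eta\zeta}{m}-\frac{2(m-1)a\phi^2}{m^2}.
\end{equation}

\textit{Step 1.} We show that $Q=\frac12Z^2-S^2$ is positive on $[0,r_1]$. On this interval $\eta$ and $Z$ increase, $Z\geq\eta\geq1$, and $\theta=-\phi/\eta\geq0$. Moreover
\begin{equation*}
(r^{d-1}\eta^2\theta')'=r^{d-1}\eta^2(f-W\theta-2f\theta^2)\leq Kr^{d-3}\eta^2 ,
\end{equation*}
so $\dot\theta\leq K/m$. By \eqref{ZS},
\begin{equation*}
\dot Q\geq\frac{2\eta^2}{m^2}\left[(m-1)a\theta^2-F\dot\theta\right].
\end{equation*}
Note that $K/(m(m-1))<1/7$ and $K/m^2<1/8$. At a point where $\dot Q<0$ we thus have $\dot\theta>0$ and $a\theta^2<F/7$. Since $F\leq a$ and $F\leq K$, it follows that $\theta<0.38$ and $a\phi^2/m^2\leq Z^2/56$. Also $|\zeta|=\theta Z+\eta\dot\theta/m\leq0.505Z$. Hence $S^2\leq0.3Z^2$ and $Q\geq0.2$ at every such point. As $Q(0)=1/2$, we conclude that $Q>0$ on $[0,r_1]$.

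\textit{Step 2.} Consider $r\geq r_1$, as long as $Z$ stays positive. Let $Z^*(r)$ be the maximum of $Z$ on $[0,r]$, and let $S^*(r)$ be the maximum of $S$ on $[0,\min\{r,r_W\}]$. Then $0<\eta\leq Z^*$ and $w>0$. We also have
\begin{equation*}
F\phi\leq|F|S^* .
\end{equation*}
For $r\leq r_W$ this holds because $\phi$ is an average of $\zeta$. For $r>r_W$ both $|f|$ and $\phi/f$ decrease, the latter because $w>0$, and so $\phi\,\mathrm{sgn}f\leq|\phi(r_W)|$.

The functions $Z^*$ and $S^*$ are locally Lipschitz and nondecreasing, and $Z^*$ is locally constant where $Z<Z^*$. So \eqref{ZS} gives, almost everywhere,
\begin{equation*}
\partial_t\frac{S^*}{Z^*}\leq\frac{|F|}{m},\qquad \partial_t\frac{Z}{Z^*}\geq-\frac{2|F|}{m}\,\frac{S^*}{Z^*}.
\end{equation*}
At $r_1$ we have $Z=Z^*$ and, by Step 1, $S^*/Z^*\leq1/\sqrt2$. By \eqref{decay} and \eqref{s1},
\begin{equation*}
\Lambda(r):=\frac1m\int_{r_1}^r|F|\frac{d\rho}{\rho}\leq\frac{4d}{\e(d-2)s_1}<\frac12 .
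\end{equation*}
Integrating the two inequalities in turn, we find
\begin{equation*}
\frac{S^*}{Z^*}\leq\frac1{\sqrt2}+\Lambda,\qquad \frac{Z}{Z^*}\geq1-\sqrt2\Lambda-\Lambda^2>\frac34-\frac1{\sqrt2}>0 .
\end{equation*}
Thus $Z$ never vanishes, and \eqref{pos} is proved.

\subsection{Continuation to the linear oscillator}\label{sec:cont}
Let $\mathcal X$ be the space of continuous radial functions with the norm $\sup\e^r|\cdot|$. The operator $(-\Delta+r^2)^{-1}$ is compact on $\mathcal X$, by the maximum principle and local regularity. Writing $f=b\tilde f$, we see that bound states correspond to solutions of
\begin{equation}\label{fix}
\tilde f=(-\Delta+r^2)^{-1}\Big[\big(\omega+b^2(-\Delta)^{-1}\tilde f^2\big)\tilde f\Big],\qquad \tilde f(0)=1 .
\end{equation}
This is a polynomial equation for $(\tilde f,\omega)\in\mathcal X\times\mathbb{R}$ with the parameter $b^2$, and it also makes sense at $b=0$. The number of zeros is locally constant on the set of solutions, since it is determined by the position of the simple eigenvalue $\omega$ in the radial spectrum of $-\Delta+r^2-U$. Let $\mathcal M_n$ be the set of solutions with $n$ zeros and $b\geq0$.

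The derivative of \eqref{fix} in $(\tilde f,\omega)$ is a Fredholm operator of index zero. At $b=0$ it is injective because $E$ is a simple radial eigenvalue of $-\Delta+r^2$. For $b>0$, an element $(\delta\tilde f,\delta\omega)$ of its kernel gives a solution $\phi=b\,\delta\tilde f$, $\eta=\delta\omega+2(-\Delta)^{-1}(f\phi)$ of \eqref{lin} with $\phi(0)=0$ and $w(\infty)=0$. By \eqref{pos} this solution vanishes. By the implicit function theorem, $\mathcal M_n$ is therefore locally an analytic graph over $b^2$ whenever $n=0$ or $d\geq16$.

Let $d\geq16$. The $(n+1)$-st radial eigenvalue of $-\Delta+r^2-K/r^2$ is $4n+2A+2=E-4$. The first bound in \eqref{U} does not depend on $b$ and is strictly below $K$ for large $r$. Hence, by the min-max principle,
\begin{equation}\label{range}
E-4<\inf_{\mathcal M_n}\omega .
\end{equation}
Furthermore $|\tilde f|\leq1$ and $W\leq E+K/r^2-r^2$, so $|\tilde f|\leq C\e^{-r^2/4}$ with $C$ independent of $b$. By \eqref{fix}, the part of $\mathcal M_n$ over any compact interval of $b$ is compact.

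The projection $\mathcal M_n\to[0,\infty)$ is thus a proper local homeomorphism, so all its fibres have the same number of points. Over $b=0$ there is exactly one point, namely $(e_n/e_n(0),E)$. This proves Theorem \ref{T1}(i) and shows that $\omega_n(0^+)=E$.

For $n=0$ and $6\leq d\leq15$ we combine the local statement with the existence and uniqueness from \cite{Fic21}. It follows that in these dimensions, too, the ground states form a curve in $\mathcal X\times\mathbb{R}$ that is analytic in $b^2\in[0,\infty)$, with $\omega_0(0^+)=d$.

\section{Behaviour of the functions $\omega_n(b)$}\label{sec:omega}
\subsection{Dimensions $d\geq16$}
Here we prove parts (ii) and (iii) of Theorem \ref{T1}. The dual form of Hardy's inequality reads $\langle g,(-\Delta)^{-1}g\rangle\leq\nu^{-2}\|rg\|^2$. It gives, in the sense of quadratic forms,
\begin{equation}\label{Hardy}
L_+\geq-\Delta+r^2-\frac{T}{r^2}.
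\end{equation}
In \cite{PWW} the index of a singular Gross--Pitaevskii state is estimated by comparison with an oscillator that has an inverse-square term. Here that term would be about $2K/r^2$, which lowers the spectrum by more than one level. We use instead an eigenfunction of $-\Delta+r^2-K/r^2$ translated in the variable $r^2$.

The function $G(\varrho)=\varrho^{(A+1)/2}\e^{-\varrho/2}L^{(A)}_{n+1}(\varrho)$ has $n+1$ positive zeros. Since $4(n+1)+2A+2=E$, it solves Whittaker's equation
\begin{equation*}
4G''+\Big(\frac E\varrho-\frac{A^2-1}{\varrho^2}-1\Big)G=0 .
\end{equation*}
Put $\Phi(r)=r^{-d/2}G(r^2+K/E)$ and $\sigma=r^2/(r^2+K/E)=s/(1+s)$. We have $\Delta\Phi=r^{2-d/2}\,[4G''-(\nu^2-1)r^{-4}G]$. Therefore $(-\Delta+r^2)\Phi=T_*\Phi/r^2$, where
\begin{align*}
T_*&=\nu^2-1+Ks\sigma-(A^2-1)\sigma^2=K+Ks\sigma+(A^2-1)(1-\sigma^2)\\
&\geq K(2+s\sigma-\sigma^2)=K\Big(2+\frac{s^3}{(1+s)^2}\Big)>T .
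\end{align*}
Here we used \eqref{d16} and \eqref{T}. For a smooth radial $\phi$ with compact support away from the origin and from the zeros of $\Phi$,
\begin{equation*}
\int_0^\infty\Big[\phi'^2+\Big(r^2-\frac{T_*}{r^2}\Big)\phi^2\Big]r^{d-1}dr=\int_0^\infty\Phi^2\Big[\Big(\frac\phi\Phi\Big)'\Big]^2r^{d-1}dr\geq0 .
\end{equation*}
By density and Hardy's inequality, the left side is nonnegative for all radial $\phi$ in the form domain that vanish at the zeros of $\Phi$. There are at most $n+1$ such zeros. By \eqref{Hardy} and $T<T_*$, the form of $L_+$ is strictly positive on a subspace of codimension at most $n+1$. So $L_+$ has at most $n+1$ nonpositive radial eigenvalues.

On the other hand, $-\Delta-W$ has $n+1$ nonpositive radial eigenvalues, and the nonlocal part of $L_+$ is negative definite. So $L_+$ has at least $n+1$ negative radial eigenvalues. This proves (ii).

Differentiation along the branch gives $L_+\partial_bf=\omega_n'(b)f$. Since $\partial_bf(0)=1$ and the kernel is trivial, $\omega_n'$ never vanishes. It is negative because $\omega_n(b)<E=\omega_n(0^+)$. Together with \eqref{range} this proves (iii) and completes the proof of Theorem \ref{T1}.

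\subsection{Large $b$ behaviour}\label{sec:large}
From now on we consider only ground states. Let $d\geq7$ and let $L$ be the radial solution of $\Delta L+L^2=0$ with $L(0)=1$. It is classical \cite{JL} that $L>0$, that $\rho^2L(\rho)\to K$ and $\rho(\rho^2L)'\to0$ as $\rho\to\infty$, and that $\rho^2L-K$ changes sign infinitely often if $7\leq d\leq15$. We show that $\omega_0(b)\to\omega_\infty$. Constants below do not depend on $b$.

Since $f>0$ and $W$ decreases, $W(r)$ is at most the first Dirichlet eigenvalue of the ball of radius $r$. That is, $a\leq C$. As $R\geq1$, \eqref{Wf} gives for $r\leq1$
\begin{equation*}
0\leq W-f\leq h-f\leq h(1)\leq C,\qquad F\leq C,\qquad \D F=(K-F)F+\mathcal{O}(r^2).
\end{equation*}
In particular $h(0)/b\to1$. After rescaling \eqref{SNH}, continuous dependence yields
\begin{equation}\label{LE}
F(\rho/\sqrt b)\to\rho^2L(\rho)\quad\text{in }C^1_{\rm loc}[0,\infty)\quad\text{as }b\to\infty .
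\end{equation}
The equilibrium $F=K$ of $\D F=(K-F)F$ is exponentially stable. Hence for each $\varepsilon>0$ there are $\rho_\varepsilon,r_\varepsilon>0$ such that $|F-K|+|\dot F|\leq\varepsilon$ on $[\rho_\varepsilon/\sqrt b,r_\varepsilon]$ for all large $b$.

The bounds above also give uniform Gaussian decay of $f$ for $r\geq1$ and a uniform bound on $\int f^2r^{d-1}dr$. So every sequence $b\to\infty$ has a subsequence along which $(f,h)$ converges in $C^2_{\rm loc}(0,\infty)$ and $\omega$ converges to the frequency of the limit. The limit is positive, decays at infinity, and satisfies $F,H\to K$ and $\dot F\to0$ as $r\to0$. By the uniqueness result of \cite{Fic21} it is $(f_\infty,h_\infty)$. Hence $\omega_0(b)\to\omega_\infty$.

\subsection{Dimensions $7\leq d\leq15$}
We compare regular solutions with the singular one by counting zeros, as is done for scalar equations in \cite{Miy}. The functions
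\begin{equation*}
\eta=h-h_\infty,\qquad N=r^{d-1}\eta',\qquad X=1-\frac f{f_\infty},\qquad w=r^{d-1}(ff_\infty'-f'f_\infty)
\end{equation*}
solve \eqref{cyc} with $p_1=r^{1-d}$, $p_2=r^{d-1}f_\infty(f+f_\infty)$, $p_3=r^{1-d}f_\infty^{-2}$ and $p_4=r^{d-1}ff_\infty$. Also $w\to0$ at both ends of $(0,\infty)$. Let $\mathcal Z(b)$ be the number of zeros of $w$ in $(0,\infty)$.

\textit{Step 1.} All zeros of $w$ are simple. Indeed, at a multiple zero $w=\eta=0$. After an overall change of sign, (F) or (B) then applies, and this contradicts $w(\infty)=0$ or $w(0)=0$. Near the origin $\eta<0$, and so $w<0$, locally uniformly in $b$.

\textit{Step 2.} The limits $\eta(\infty)=\omega_0(b)-\omega_\infty$ and $N(\infty)$ cannot both vanish. Suppose that they do. Then
\begin{equation}\label{tail}
\eta(r)=\int_r^\infty\rho^{1-d}\Big(\int_\rho^\infty p_2X\Big)d\rho ,
\end{equation}
which decays like a Gaussian. By \eqref{slope} and its limit as $b\to\infty$, the function $\e^rp_4$ decreases for large $r$. Therefore $|(\ln(f/f_\infty))'|=|w|/p_4\leq\sup_{[r,\infty)}|\eta|$, and $X$ has a finite limit.

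If this limit is zero, the last inequality and \eqref{tail} give $\sup_{[r,\infty)}|X|\leq\frac12\sup_{[r,\infty)}|X|$ for large $r$. Then the solution of \eqref{cyc} is trivial, which it is not. If the limit is nonzero, we may change the overall sign so that $X<0$ for large $r$. Integrating \eqref{cyc} from infinity gives $N>0$, $\eta<0$ and $w>0$ there. Now (B) contradicts $w(0)=0$.

\textit{Step 3.} Fix $b_0>0$. Choose $r_*$ large with $w(r_*)\neq0$ at $b=b_0$, and let $b$ be close to $b_0$. By Step 1, the number of zeros of $w$ in $(0,r_*)$ is finite and independent of $b$.

If $\omega_0(b_0)\neq\omega_\infty$, then $\eta$ has no zeros in $[r_*,\infty)$, and neither has $w$. If $\omega_0(b_0)=\omega_\infty$, then by Step 2 the function $N$ has no zeros there. Rolle's theorem and $w(\infty)=0$ then show that $w$ has at most one. Thus $\mathcal Z$ is locally constant where $\omega_0\neq\omega_\infty$, and near any other point it takes at most two consecutive values. Comparing the signs of $w$ at the two ends, we see that $\mathcal Z$ is even when $\omega_0>\omega_\infty$ and odd when $\omega_0<\omega_\infty$.

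The function $\omega_0-\omega_\infty$ is analytic and nonconstant, so its zeros are isolated. If it did not change sign for large $b$, then $\mathcal Z$ would be eventually constant away from these zeros. But by \eqref{LE} and $r^2f_\infty\to K$, the number of sign changes of $X$ tends to infinity as $b\to\infty$. Since $X'=p_3w$, we get $\mathcal Z(b)\to\infty$, a contradiction. Hence $\omega_0-\omega_\infty$ changes sign infinitely many times.

\subsection{The critical dimension}
Let $d=6$ and $(\phi,\eta)=\partial_b(f,h)$, and define $N,X,w$ as in Section \ref{sec:unique}. Again $w$ vanishes at both ends, so its zeros are simple. Since $X(0)=-1/b<0$, we must have $\eta(0)>0$. Otherwise all four functions would be negative for small $r>0$, and (F) would contradict $w(\infty)=0$. Let $\mathcal B$ be the set of $b>0$ for which $w>0$ on $(0,\infty)$. Simplicity of zeros shows that $\mathcal B$ is closed in $(0,\infty)$.

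For $d=6$ identity \eqref{Poh} says that $\int(\omega_0-2r^2)f^2r^5dr=0$ for all $b$. We differentiate it in $b$ and subtract a multiple of the identity itself. With $r_*^2=\omega_0/2$ this gives
\begin{equation*}
\omega_0'(b)\int_0^\infty f^2r^5dr=4\int_0^\infty(r_*^2-r^2)\big[X(r)-X(r_*)\big]f^2r^5dr .
\end{equation*}
If $b\in\mathcal B$, then $X$ is strictly increasing, and so $\eta(\infty)=\omega_0'(b)<0$. The inequalities $\eta(0)>0>\eta(\infty)$ keep $w$ positive near both ends under small changes of $b$. Hence $\mathcal B$ is open.

Finally, by Section \ref{sec:cont}, as $b\to0$ the function $\eta/2b$ converges uniformly to $\eta_0=\mathrm{const}+(-\Delta)^{-1}\e^{-r^2}$. This limit is strictly decreasing, and $w(\infty)=0$ gives $\int_0^\infty\eta_0\e^{-r^2}r^5dr=0$. Thus $\eta_0(0)>0>\eta_0(\infty)$, and $w/2b^3$ converges to $\int_0^r\eta_0\e^{-\rho^2}\rho^5d\rho>0$. So small $b$ belong to $\mathcal B$. Therefore $\mathcal B=(0,\infty)$ and $\omega_0'<0$ everywhere. This completes the proof of Theorem \ref{T2}.

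\section{Summary}\label{sec:summary}
For $d\geq16$ the bound states of the SNH system form countably many analytic curves, one for each radial level of the linear oscillator. Each curve is a graph over both the central value and the frequency, and no two bound states share a frequency. For ground states, the function $\omega_0(b)$ is monotone when $d=6$ or $d\geq16$, and it oscillates around its limit infinitely often when $7\leq d\leq15$.

Two questions remain open. The first is the uniqueness of excited states with a given central value for $6\leq d\leq15$. The argument of Section \ref{sec:var} needs a sufficiently small bound on $\int_{r_1}^\infty|f|\,r\,dr$, and we have obtained one only for $d\geq16$. The second is the dynamical stability of the ground states for $d\geq16$. Theorem \ref{T1} supplies the radial Morse index that enters the Vakhitov--Kolokolov criterion, but we have not proved that the mass is monotone along the branch.

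\begin{thebibliography}{99}
\bibitem{BEF} P.~Bizo\'n, O.~Evnin, and F.~Ficek, \emph{A nonrelativistic limit for AdS perturbations}, J. High Energy Phys. 12 (2018) 113.
\bibitem{Fic21} F.~Ficek, \emph{Schr\"odinger--Newton--Hooke system in higher dimensions: Stationary states}, Phys. Rev. D \textbf{103}, 104062 (2021); arXiv:2104.00149.
\bibitem{Fic22} F.~Ficek, \emph{Stationary solutions of semilinear Schr\"odinger equations with trapping potentials in supercritical dimensions}, arXiv:2210.14014.
\bibitem{Thesis} F.~Ficek, \emph{Nonlinear Schr\"odinger equations with trapping potentials in higher dimensions}, Ph.D. thesis, arXiv:2210.09120.
\bibitem{BFPS} P.~Bizo\'n, F.~Ficek, D.~E.~Pelinovsky, and S.~Sobieszek, \emph{Ground state in the energy super-critical Gross--Pitaevskii equation with a harmonic potential}, Nonlinear Anal. \textbf{210}, 112358 (2021).
\bibitem{PS} D.~E.~Pelinovsky and S.~Sobieszek, \emph{Morse index for the ground state in the energy supercritical Gross--Pitaevskii equation}, arXiv:2112.08214.
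\bibitem{PWW} D.~E.~Pelinovsky, J.~Wei, and Y.~Wu, \emph{Positive solutions of the Gross--Pitaevskii equation for energy critical and supercritical nonlinearities}, Nonlinearity \textbf{36}, 3684 (2023).
\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Ration. Mech. Anal. \textbf{49}, 241 (1973).
\bibitem{GW} Z.~Guo and J.~Wei, \emph{Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent}, Trans. Amer. Math. Soc. \textbf{363}, 4777 (2011).
\bibitem{Miy} Y.~Miyamoto, \emph{Structure of the positive solutions for supercritical elliptic equations in a ball}, J. Math. Pures Appl. \textbf{102}, 672 (2014).
\bibitem{CW} W.~Chen and Z.~Wang, \emph{Uniqueness of prescribed-node radial bound states for a nonlinear Schr\"odinger equation with harmonic potential}, arXiv:2612.18037.
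\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{CSV} P.~Choquard, J.~Stubbe, and M.~Vuffray, \emph{Stationary solutions of the Schr\"odinger--Newton model: an ODE approach}, Differential Integral Equations \textbf{21}, 665 (2008).
\end{thebibliography}

\end{document}
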